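\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rank gain over alternating extensions]{Unconditional rank gain of elliptic curves over extensions with alternating Galois group}
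\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n\ge 4$, every elliptic curve over a number field gains rank over infinitely many pairwise linearly disjoint degree-$n$ extensions with Galois group $A_n$. Im and K\"onig obtained this conclusion under the parity conjecture, for curves with a prime of multiplicative reduction. We remove both hypotheses. The main tool is a fibration of the linear system $|nO|$ by abelian varieties along which the discriminant is constant modulo squares. It comes from the elliptic Calogero--Moser system.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. We say that $E$ \emph{gains rank} over a finite extension $F/K$ if $\rank E(F)>\rank E(K)$. Quadratic extensions with this property are easy to produce, by choosing an $x$-coordinate in $K$ and solving for $y$. The problem becomes much harder when the Galois group is prescribed and is not a full symmetric group.

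For a transitive group $G\le S_n$, call $F/K$ a \emph{$G$-extension} if it has degree $n$ and the group of its Galois closure acts on the $K$-embeddings of $F$ as $G$. The following is the strongest form of a question of Im and K\"onig \cite[Question 1.1c)]{IK}.

\begin{question}\label{ques}
Given $K$ and $G$, does every elliptic curve over $K$ gain rank over infinitely many pairwise linearly disjoint $G$-extensions of $K$?
\end{question}

For $G=S_n$ the answer is positive, by Lemke Oliver and Thorne \cite{LOT} for $K=\qq$ and by Choi and Im \cite{CI} in general. For cyclic groups of order $3$, $4$ and $6$ it is positive when $K$ contains the corresponding roots of unity \cite{FKK,Kas}.

This paper is about $G=A_n$. Here the closest earlier result is \cite[Theorem 2.3]{IK}: if the parity conjecture holds and $E$ has a prime of multiplicative reduction, then $E$ gains rank as required for every $n\ge4$. Unconditionally, \cite{CI} treats $A_4$ for a family of elliptic curves. Covers $E\to\pp^1$ with monodromy in $A_n$, for suitable even $n$ and under further hypotheses, were used by Im \cite{Im}; see \cite{AP} for such covers over $\cc$. In the opposite direction, Keliher \cite{Kel} constructs $A_4$-extensions of $\qq$ over which the rank does not grow.

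\section{Main results}

We answer Question \ref{ques} for the alternating groups, in the whole range of degrees considered in \cite{IK} and without any hypothesis.

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve over a number field $K$, and let $n\ge4$. For every finite extension $M/K$, there exists a degree-$n$ $A_n$-extension $F/K$, with Galois closure linearly disjoint from $M$ over $K$, such that
$$\rank E(F)>\rank E(K).$$
In particular, $E$ gains rank over infinitely many pairwise linearly disjoint $A_n$-extensions of $K$.
\end{theorem}

The theorem includes curves about which the parity conjecture predicts no rank gain. Indeed, if $K$ is totally imaginary of degree divisible by $4$ and $E$ has good reduction everywhere, then $E$ has root number $(-1)^{[F:\qq]/2}=1$ over every finite extension $F$.

The fields in Theorem \ref{thm:main} come from rational points on
$$X_n:=\{(q_1,\dots,q_n)\in E^n \mid q_1+\dots+q_n=O\}/A_n .$$
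This is a singular Calabi--Yau variety, and a double cover of $|nO|\cong\pp^{n-1}$, cf.\ \cite{PR}. On the way we prove the following, which is of interest when $E(K)$ is finite.

\begin{theorem}\label{thm:dense}
For every elliptic curve $E$ over a number field $K$ and every $n\ge4$, the set $X_n(K)$ is Zariski dense in $X_n$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. The hard case is that of rank zero, where we use induction on $n$. We show that $X_n$ is birationally fibered by abelian varieties, and that $X_{n-1}$, mapped to $X_n$ by adjoining the point $O$, meets the general fiber in a divisor whose components are not cosets. Multiplication along the fibers then spreads the rational points of $X_{n-1}$ over $X_n$, while keeping prescribed local behavior. The induction starts with a separate construction for $n=4$. Curves of positive rank are handled by an explicit family of covers $E\to\pp^1$.

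Several ingredients are due to others. The fibration is the restriction of the elliptic Calogero--Moser system to the locus where all momenta vanish. The Lax matrix and its spectral curves are Krichever's \cite{Kri}. The zero-momentum locus and its relation to Prym varieties appear in the work of Krichever and Zabrodin \cite{KZ}. We prove the facts about them that we need. A zero-momentum Calogero--Moser matrix for points on a line is used to simplify the discriminant in the recent solution of Noether's problem for $A_n$ \cite{Noe}. Mestre's pencils \cite{Mes} are an earlier example of families with constant discriminant. Fiberwise multiplication is a familiar way of producing rational points, see, e.g., \cite{HT}. For $n=4$ we use a surface which Shallue and van de Woestijne \cite{SvdW}, following Ska\l ba \cite{Ska}, introduced to construct points on elliptic curves over finite fields.

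\section{Prerequisites}

Throughout, $E$ is given by $y^2=f(x)=x^3+a_4x+a_6$ with $a_4,a_6\in K$, and an embedding $K\subset\cc$ is fixed.

\subsection{Finite subsets of $E$ and specialization}

Let $C_n$ be the variety of $n$-element subsets of $E$, i.e., of reduced effective divisors of degree $n$. Let $U_n\subset C_n$ be the subvariety of sets with sum $O$, which is open in $|nO|$. Its preimage $U_n'$ in $X_n$ is an \'etale double cover of $U_n$.

A point $D\in C_n(K)$ is a Galois-stable subset of $E(\overline K)$. Write $K_D$ for the field generated by its points, and $G_D=\Gal(K_D/K)\le S_n$. We call $D$ \emph{even} if $G_D\le A_n$. For $D\in U_n(K)$, this means that $D$ lifts to $U_n'(K)$.

Let $M_0$ be the field generated over $K$ by the torsion points of $E$ of degree at most $n!$ over $K$. It is a number field, by Northcott's theorem.

\begin{lemma}\label{lem:gain}
Let $n\ge4$, and let $D\in C_n(K)$ be such that $G_D=A_n$ and $K_D$ is linearly disjoint from $M_0$. Then for $q\in D$, the curve $E$ gains rank over the $A_n$-extension $F=K(q)$.
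\end{lemma}

\begin{proof}
Otherwise a nonzero multiple of $q$ lies in $E(K)$. For every $q'\in D$, the point $q'-q$ is then torsion, and so is defined over $K_D\cap M_0=K$. Thus $K_D=F$, contradicting $n!/2>n$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $Y\to\Gamma$ be a Galois cover of smooth projective geometrically integral curves over $K$, whose group $G$ is generated by the inertia groups. Assume that $\Gamma$ has genus at most $1$ and that $\Gamma(K)$ is infinite. Then, for every finite extension $M/K$, infinitely many points of $\Gamma(K)$ have as their fiber a Galois extension of $K$ with group $G$ which is linearly disjoint from $M$.
\end{lemma}

\begin{proof}
In genus $0$ this is Hilbert's irreducibility theorem. In genus $1$, an unramified point for which the conclusion fails lifts to $(Y/H)(M)$ for some proper subgroup $H<G$. By assumption $Y/H\to\Gamma$ is ramified. So $Y/H$ has genus at least $2$, and $(Y/H)(M)$ is finite by Faltings' theorem \cite{Fal}.
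\end{proof}

If $G$ is nonabelian simple, the condition on inertia is automatic, because the geometric fundamental group of $\Gamma$ is abelian. The next lemma supplies the curves $\Gamma$.

\begin{lemma}\label{lem:quartic}
Let $B$ be an integral $K$-variety with function field $k$, and let $Q\in k[t]$ be monic of degree $4$. Assume that for some valuation of $\overline k$, trivial on $K$, exactly three roots of $Q$ (counted with multiplicity) are integral. After replacing $B$ by a dense open subset, the following hold for all $b\in B(K)$.
\begin{itemize}
\item[a)] The specialization $Q_b$ has a simple root, and the curve $s^2=Q_b(t)$ has infinitely many $K$-points.
\item[b)] If $Q$ is separable, then the difference of the two points $\infty_\pm$ at infinity on this curve has infinite order.
\end{itemize}
\end{lemma}

\begin{proof}
The non-integral root $t_4$ is simple. If $Q$ is not separable, then it is a square times a monic separable quadratic, so the curve is birational to a conic with a rational point.

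Let $Q$ be separable. The substitution $X=t/(1-t/t_4)$ sends $t_4$ to $\infty$, the other roots to integral elements $X_1,X_2,X_3$, and $\infty$ to $-t_4$. Over $\overline k$ the curve becomes $Y^2=\prod(X-X_i)$, and $\infty_\pm$ become opposite points with non-integral $X$-coordinate. On this model, nonzero torsion points have integral $X$-coordinate. Indeed, the square of the $N$-th division polynomial has integral coefficients, and its leading coefficient $N^2$ is a unit. Hence $\infty_+-\infty_-$ has infinite order over $k$.

By Merel's theorem \cite{Mer}, a single integer $N\ge1$ kills the $K$-rational torsion of all elliptic curves over $K$. It now suffices to remove from $B$ the loci where the curve is singular or $N(\infty_+-\infty_-)$ vanishes.
\end{proof}

We will also use the following result of Koll\'ar and Mella \cite[Corollary 8]{KM}.

\begin{theorem}\label{thm:km}
A smooth projective conic bundle over $\pp^1_K$ which has at most $7$ singular geometric fibers and a $K$-point is unirational over $K$.
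\end{theorem}

\subsection{Rational points on abelian fibrations}

To keep track of Galois groups in the induction, we need a property stronger than Zariski density.

\begin{defi}
Let $X$ be an integral $K$-variety. A nonempty set $\cZ\subset X(K)$ is \emph{locally dense} if, for every finite set $\cS$ of finite places and every open $\Omega\subset\prod_{v\in\cS}X(K_v)$ meeting $\cZ$, the set $\cZ\cap\Omega$ is Zariski dense in $X$.
\end{defi}

For example, $\af^d(K)$ is locally dense. The property is preserved by intersecting with a dense Zariski open subset, and by taking images under dominant morphisms.

\begin{prop}\label{prop:spread}
Let $B$ be a smooth integral $K$-variety, $\cA\to B$ an abelian scheme and $\cT\to B$ an $\cA$-torsor. Let $W\subset\cT$ be an integral locally closed subvariety of codimension $1$ which dominates $B$. Assume that one of the following holds:
\begin{itemize}
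\item[i)] the closure of some component of the geometric generic fiber of $W$ is not a translate of an abelian subvariety;
\item[ii)] $\cT=\cA$ has relative dimension $1$, and $W$ is a section of infinite order.
\end{itemize}
Then, after replacing $B$ by a dense open subset, every locally dense $\cZ\subset W(K)$ is contained in a locally dense $\cZ'\subset\cT(K)$ with the same image in $B(K)$. In case ii), one may take for $\cZ'$ the set of positive multiples of points of $\cZ$.
\end{prop}

\begin{proof}
Choose a closed point of the generic fiber of $\cT$, with geometric points $p_1,\dots,p_e$; in case ii) choose the origin. After shrinking $B$, the formula $\nu(z)=\sum_i(z-p_i)$ defines a morphism $\cT\to\cA$. Put
$$\mu_N(z)=z+N\nu(z),\qquad \cZ'=\bigcup_{N\ge0}\mu_N(\cZ).$$
On the geometric generic fiber $A$ of $\cT$, with a zero of $\nu$ as origin, $\mu_N$ is multiplication by $1+eN$.

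We first show that $\bigcup_{N\in I}\mu_N(W)$ is Zariski dense in $\cT$ for every infinite set $I$ of nonnegative integers. This is clear in case ii). In case i), let $W_0\subset A$ be the closure of the given component. It suffices to see that the divisors $[l]W_0$, with $l\in 1+eI$, are infinite in number. Dividing by the identity component of the stabilizer of $W_0$, we may assume that this stabilizer is finite, of order $d$ say. Then $g=\dim A\ge2$, since $W_0$ is not a coset. The degree of $W_0\to[l]W_0$ is the number of $l$-torsion points stabilizing $W_0$. So, for an ample class $H$,
$$([l]W_0)\cdot H^{g-1}\ \ge\ d^{-1}\,l^{2g-2}\,(W_0\cdot H^{g-1}),$$
which is unbounded.

Now let $\Omega=\prod_{v\in\cS}\Omega_v$ be an open neighborhood of $\mu_{N_0}(z)$, where $z\in\cZ$ lies over $b\in B(K)$. Fix $v\in\cS$. Near the origin of $\cA_b$, choose analytic coordinates $(b',u)$ on $\cA(K_v)$ in which the zero section is $u=0$. The group law is then $u+u'$ plus a convergent series of terms of degree at least $2$ in $(u,u')$. By the ultrametric inequality, every sufficiently small polydisc $\Delta_v$ around the origin of $\cA_b$ is closed under fiberwise addition. Choose $\Delta_v$ and a neighborhood $\Omega_v'$ of $z$ so small that the fiberwise sum $\mu_{N_0}(\Omega_v')+\Delta_v$ lies in $\Omega_v$.

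The groups $\cA_b(K_v)$ are profinite, so there is $l\ge1$ with $l\nu(z)\in\Delta_v$ for all $v\in\cS$. Shrink $\Omega'_v$ so that $l\nu(\Omega_v')\subset\Delta_v$, and put $\Omega'=\prod\Omega_v'$. Then $\mu_{N_0+jl}(\Omega')\subset\Omega$ for all $j\ge0$. As $\cZ\cap\Omega'$ is Zariski dense in $W$, the Zariski closure of $\cZ'\cap\Omega$ contains all the $\mu_{N_0+jl}(W)$. It is therefore $\cT$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Some preparations}

For a finite subset $D=\{q_1,\dots,q_r\}$ of $E$, put $H_0(D)=1$ and
$$H_j(D)=\sum x(q_{a_1}-q_{b_1})\cdots x(q_{a_j}-q_{b_j}),$$
where the sum is over all sets of $j$ disjoint unordered pairs $\{a_i,b_i\}\subset\{1,\dots,r\}$. These are regular functions on $C_r$. They are defined over $K$ and invariant under translation of $D$.

In this subsection and the next, let $n\ge5$ and $m=\lfloor n/2\rfloor$, and set
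$$h=(H_1,\dots,H_m)\colon C_n\to\af^m,\qquad W=\{D\in U_n\mid O\in D\}.$$
Adjoining $O$ identifies a dense open subset of $U_{n-1}$ with $W$. Up to Proposition \ref{prop:fibration} we work over $\cc$, and write $E=\cc/\Lambda$ with $x=\wp$.

\begin{lemma}\label{lem:indep}
For $D\in W$, put $\gamma_j(D)=nH_j(D\setminus\{O\})-(n-2j)H_j(D)$. Then $\gamma_1\ne0$, and the functions $H_1,\dots,H_m,\gamma_2/\gamma_1$ on $W$ are algebraically independent.
\end{lemma}

\begin{proof}
We use the following observation. Suppose that a nonzero function $g_0$ vanishes along a prime divisor, and that $g_1,\dots,g_l$ have algebraically independent restrictions to that divisor. Then $g_0,\dots,g_l$ are algebraically independent. (Divide a relation by the largest possible power of $g_0$, and restrict.)

On $E^r$, let a double prime denote evaluation at $(q_3,\dots,q_r)$. Along the divisor $q_1=q_2$ we have
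\begin{equation}\label{eq:pole}
H_j=\wp(q_1-q_2)\,H''_{j-1}+(\text{regular terms}).
\end{equation}
Thus $1/H_1$ vanishes there, and $H_j/H_1$ restricts to $H''_{j-1}$. By induction on $r$, the functions $H_1,\dots,H_{\lfloor r/2\rfloor}$ are independent on $E^r$. For $r\ge3$ they remain independent when we add
$$S=\sum_{i<r}\wp(q_i-q_r),$$
because the restriction of $S$ to $q_1=q_2$ depends on $q_1$, whereas the $H''_{j-1}$ do not.

Now consider the abelian variety $\{q_n=O,\ \sum q_i=O\}\subset E^n$, which dominates $W$. On it, $q_1=q_2$ defines a prime divisor lying in no other diagonal, and $q_3,\dots,q_{n-1}$ take arbitrary values on this divisor. By \eqref{eq:pole}, the functions $H_j/H_1$, $\gamma_1/H_1$ and $\gamma_2/H_1$ restrict to
$$H''_{j-1},\qquad 2,\qquad n(H_1''-S'')-(n-4)H_1''=4H_1''-nS'',$$
respectively. By the case $r=n-2\ge3$ above and translation invariance, $H_1'',\dots,H''_{m-1},S''$ are independent on the divisor. The observation, applied with $g_0=1/H_1$, gives the lemma.
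\end{proof}

In particular, $h$ is dominant on $W$, and hence on $U_n$ and $C_n$.

We now introduce the Lax matrix. Let $\sigma$ and $\zeta$ be the Weierstrass functions, let $\eta(w)=\zeta(z+w)-\zeta(z)$ for $w\in\Lambda$, and put
$$\Phi(q,\lambda)=\frac{\sigma(q+\lambda)}{\sigma(q)\sigma(\lambda)}=\frac1\lambda+\zeta(q)+O(\lambda).$$
This function is symmetric in $q$ and $\lambda$, and it satisfies
\begin{equation}\label{eq:phi}
\begin{gathered}
\Phi(q,\lambda+w)=e^{\eta(w)q}\Phi(q,\lambda),\qquad \Phi(q,-\lambda)=-\Phi(-q,\lambda),\\
\Phi(q,\lambda)\Phi(-q,\lambda)=\wp(\lambda)-\wp(q).
\end{gathered}
\end{equation}
Given $D\in C_r$, choose representatives $q_i\in\cc$ of its points. Let $L(\lambda)$ be the $r\times r$ matrix with zero diagonal and $L_{ij}=\Phi(q_i-q_j,\lambda)$ for $i\ne j$, and put
$$R_D(\kappa,\lambda)=\det(\kappa-L(\lambda)).$$
Adding a period to $\lambda$ or to some $q_i$ conjugates $L$ by a diagonal matrix. So $R_D$ is elliptic in $\lambda$ and depends only on $D$. Moreover $L(-\lambda)=-L(\lambda)^{T}$, whence $R_D(-\kappa,-\lambda)=(-1)^rR_D(\kappa,\lambda)$. The following expansion is of a known kind, cf.\ \cite{DP}.

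\begin{lemma}\label{lem:expansion}
There are monic polynomials $T_0=1,\ T_1=\kappa,\ T_2,\dots$ in $\kappa$, with $\deg T_r=r$ and with coefficients regular on $E\setminus\{O\}$, such that for all $r$ and all $D\in C_r$,
$$R_D=\sum_{0\le 2j\le r}H_j(D)\,T_{r-2j}.$$
\end{lemma}

\begin{proof}
We use induction on $r\ge2$. The terms of the determinant which contain both $L_{12}$ and $L_{21}$ add up to
$$\bigl(\wp(q_1-q_2)-\wp(\lambda)\bigr)R_{D\setminus\{q_1,q_2\}}.$$
All other terms have at most a simple pole along $q_1=q_2$. By \eqref{eq:pole} and the induction hypothesis, $R_D-\sum_{j\ge1}H_j(D)T_{r-2j}$ has at most a simple pole there. It is symmetric in $q_1$ and $q_2$, so it has no pole there. The same holds along the other diagonals. The difference is thus holomorphic on $E^r$, hence independent of $D$, and we define $T_r$ to be its value.
\end{proof}

Let $\one=(1,\dots,1)^T$ and $J=\one\one^T$. Near $\lambda=0$ we have
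\begin{equation}\label{eq:laurent}
L(\lambda)+\lambda^{-1}=\lambda^{-1}J+\Xi+O(\lambda),
\end{equation}
where $\Xi$ is the skew-symmetric matrix with off-diagonal entries $\zeta(q_i-q_j)$. Let $\Xi'$ be the skew-symmetric endomorphism of $\one^\perp$ obtained from $\Xi$ by restriction and orthogonal projection. Computing in a basis adapted to $\cc\one\oplus\one^\perp$, we find
\begin{equation}\label{eq:chi}
\chi_D(\theta):=-\lim_{\lambda\to0}\lambda R_D(\theta-\lambda^{-1},\lambda)=r\det(\theta-\Xi').
\end{equation}
For $r\ge1$ this polynomial has leading term $r\theta^{r-1}$, and it is even or odd according to its degree. By Lemma \ref{lem:expansion} and induction, the same limit exists for $T_r$ and has the same properties. For $T_0$ the limit is $0$.

For $c\in\cc^m$, let $\cF_c=h^{-1}(c)\subset C_n$. All $D\in\cF_c$ have the same polynomial
$$R=R_D=T_n+c_1T_{n-2}+\dots+c_mT_{n-2m},$$
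and hence the same $\chi=\chi_D$. As $c$ varies, $\chi$ runs through all polynomials with leading term $n\theta^{n-1}$ and the parity of $n-1$.

From now on $c$ is \emph{general}, i.e., it lies outside a suitable proper closed subset of $\cc^m$. We may then assume the following.
\begin{itemize}
\item $\cF_c$ is smooth of pure dimension $n-m$, and $W\cap\cF_c$ is nonempty of pure dimension $n-m-2$.
\item $\chi$ is separable. In particular, $\chi(0)\ne0$ if $n$ is odd.
\item If $n$ is even, then $R(0,\omega)\ne0$ at the three points $\omega$ of order $2$. (Vary $c_m$.)
\end{itemize}

\begin{lemma}\label{lem:spectral}
For general $c$, the curve $R=0$ in $\af^1\times(E\setminus\{O\})$ is smooth. Let $\pi\colon\Sigma\to E$ be its smooth completion, and let $\iota$ be the involution $(\kappa,\lambda)\mapsto(-\kappa,-\lambda)$. Then $\Sigma$ is connected, and the Prym variety $\ker(1+\iota^*)^0\subset\Pic^0(\Sigma)$ has dimension $n-m$. Moreover, $\pi$ is unramified over $O$, and for $D\in\cF_c$ the matrix $L(\lambda)$ is diagonal in a holomorphic frame near $\lambda=0$.
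\end{lemma}

\begin{proof}
Consider the linear system spanned by $T_n,T_{n-2},\dots$. For even $n$ it contains $T_0=1$, and so has no base points. For odd $n$ it contains $T_1=\kappa$, so its base points satisfy $\kappa=\det L(\lambda)=0$ for any fixed $D$. They are finite in number, since $\det(J-1)\neq0$. At each of them $\partial_\kappa R\ne0$ for general $c_m$. Smoothness now follows from Bertini's theorem.

Let $D\in\cF_c$. By \eqref{eq:laurent}, the matrix $\lambda L+1$ is holomorphic at $\lambda=0$, with value $J$. The trivial bundle near $0$ therefore splits into two $L$-stable subbundles, with fibers $\cc\one$ and $\one^\perp$ at $0$. On the second, $L+\lambda^{-1}$ is holomorphic with value $\Xi'$ at $0$, and $\Xi'$ has distinct eigenvalues by \eqref{eq:chi}. So $L$ is diagonal in a holomorphic frame. We obtain $n$ unramified sheets of $\Sigma$ over $O$, namely
\begin{equation}\label{eq:sheets}
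\kappa=\frac{n-1}{\lambda}+O(1)\qquad\text{and}\qquad\kappa=-\frac1\lambda+\theta+O(\lambda)\quad(\chi(\theta)=0).
\end{equation}

The trace of $\kappa$ from a component of $\Sigma$ is an elliptic function with no pole outside $O$, so its residue at $O$ is zero. By \eqref{eq:sheets}, the component must contain all the sheets. Thus $\Sigma$ is connected. Again by \eqref{eq:sheets}, the discriminant of $R$ with respect to $\kappa$ has a pole of order $2n-2$ at $O$. It therefore has $2n-2$ zeros, and these count the ramification of $\pi$. So $\Sigma$ has genus $n$.

The involution $\iota$ fixes the point over $O$ on the first sheet, and acts on the other points over $O$ by $\theta\mapsto-\theta$. Any further fixed point is of the form $(0,\omega)$ with $\omega$ of order $2$. For even $n$, the fixed points are thus the point on the first sheet and the point $\theta=0$. For odd $n$, they are the point on the first sheet and the three points $(0,\omega)$, which lie on $\Sigma$ by parity. In both cases $\Sigma/\iota$ has genus $m$, by the Riemann--Hurwitz formula.
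\end{proof}

\subsection{An abelian fibration with constant discriminant}

We keep $c$ general. The first step is the usual spectral correspondence, cf.\ \cite{BNR}.

\begin{lemma}\label{lem:abelian}
Every component of $\cF_c$ is isomorphic to an open subset of a translate $P$ of the Prym variety. The components of $U_n\cap\cF_c$ which it contains are open subsets of translates of abelian subvarieties of codimension $1$ in $P$.
\end{lemma}

\begin{proof}
Let $\cM_q$ be the line bundle on $E$ with multipliers $e^{\eta(w)q}$, $w\in\Lambda$. The section $\Phi(q,\cdot)$ shows that $\cM_q\cong\cO_E((-q)-(O))$. For $D\in\cF_c$, put $V_D=\bigoplus_i\cM_{q_i}$. By \eqref{eq:phi}, $L$ is a meromorphic endomorphism of $V_D$. The pair $(V_D,L)$ varies algebraically with $(q_1,\dots,q_n)$. Indeed, if the $\cM_{q_i}$ are trivialized at $O$, then $L_{ij}$ is the unique section of $\cM_{q_i}\otimes\cM_{q_j}^{-1}\otimes\cO_E(O)$ with residue $1$.

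Letting $\kappa$ act as $L$ makes $V_D$ a module over $\pi_*\cO_\Sigma$. Away from $O$ this holds because $\pi_*\cO_\Sigma=\cO_E[\kappa]/(R)$, by smoothness. Near $O$ it follows from the last assertion of Lemma \ref{lem:spectral}. The module is torsion-free of rank one, so $V_D=\pi_*\cL_D$ for a line bundle $\cL_D$ on $\Sigma$. We obtain a morphism
$$\cF_c\to\Pic(\Sigma),\qquad D\mapsto\cL_D.$$
It is injective, since $V_D$ determines its summands by the Krull--Schmidt theorem.

By duality for $\pi$, we have $V_D^\vee=\pi_*(\cL_D^{-1}\otimes\Omega^1_\Sigma)$, with $\kappa$ acting as $L(\lambda)^T$. Also $[-1]^*V_D=\pi_*\iota^*\cL_D$, with $\kappa$ acting as $-L(-\lambda)$. These two bundles have the same multipliers, and the two matrices are equal. Hence
$$\cL_D\otimes\iota^*\cL_D\cong\Omega^1_\Sigma.$$
Each component of $\cF_c$ therefore maps injectively to a translate $P$ of the Prym variety. Both have dimension $n-m$, so the map is an open immersion by Zariski's main theorem.

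Finally, $D\mapsto\sum q_i$ extends to a morphism $P\to E$, which is a homomorphism up to translations. It is nonconstant, because the components of $\cF_c$ are stable under translation of $D$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:disc}
The double cover $U_n'\to U_n$ splits over $U_n\cap\cF_c$.
\end{lemma}

\begin{proof}
It suffices to find an alternating function $\delta$ on $E^n$, regular outside the diagonals, whose square is a nonzero constant over $\cF_c$.

For odd $n$, let $\delta$ be the Pfaffian of $\Xi'$ in a fixed orthonormal basis of $\one^\perp$. Adding a period $w$ to $q_i$ changes $\Xi$ by $\eta(w)(\mathbf e_i\one^T-\one \mathbf e_i^T)$, where $\mathbf e_i$ is the $i$-th standard basis vector. This does not change $\Xi'$, so $\delta$ is a function on $E^n$. It is alternating, because a permutation acts on $\one^\perp$ with determinant equal to its sign. By \eqref{eq:chi}, $\delta^2=\chi(0)/n\ne0$ over $\cF_c$.

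For even $n$, let $\omega$ run through three half-periods representing the points of order $2$. The function $\varphi_\omega(q)=e^{-\zeta(\omega)q}\Phi(q,\omega)$ is the classical odd square root of $\wp(q)-\wp(\omega)$. The skew-symmetric matrix with off-diagonal entries $\varphi_\omega(q_i-q_j)$ is conjugate to $L(\omega)$. Let $\delta$ be the product of the Pfaffians of these three matrices. Adding a period to $q$ multiplies each $\varphi_\omega(q)$ by a sign, and adding it to $q_i$ multiplies the corresponding Pfaffian by the same sign. The three signs have product $1$, since $\prod_\omega\varphi_\omega=-\wp'/2$. So $\delta$ is an alternating function on $E^n$, and $\delta^2=\prod_\omega R(0,\omega)\neq0$ over $\cF_c$.
\end{proof}

The next lemma is what allows us to move rational points off $W$.

\begin{lemma}\label{lem:notcoset}
For general $c$, no component of $W\cap\cF_c$ is open in a translate of an abelian subvariety of the corresponding $P$.
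\end{lemma}

\begin{proof}
The cotangent space of $P$ at any point is the space $H^0(\Sigma,\Omega^1_\Sigma)^-$ of $\iota$-anti-invariant differentials. We first identify the cotangent vectors $dq_i$ at a point $D\in\cF_c$.

Consider the $\cO_E$-linear map $\pi_*\cO_\Sigma\to\mathcal End(V_D)\to\cO_E$ which sends $g$ to the $i$-th diagonal entry of $g(L)$. The $i$-th diagonal entry of $(\kappa-L)^{-1}$ is $R_{D\setminus\{q_i\}}/R$. Taking residues in $\kappa$, we see that the map is
$$g\longmapsto\Tr_\pi\bigl(g\,R_{D\setminus\{q_i\}}/\partial_\kappa R\bigr).$$
By duality for $\pi$, the differential
$$\psi_i=\frac{R_{D\setminus\{q_i\}}}{\partial_\kappa R}\,\pi^*d\lambda$$
is therefore holomorphic, and the induced map $H^1(\Sigma,\cO_\Sigma)\to H^1(E,\cO_E)\cong\cc$ is the Serre pairing with $\psi_i$. This induced map sends a first-order deformation of $\cL_D$ to the $i$-th diagonal entry of the class of the resulting deformation of $V_D$. Along $\cF_c$, that entry is the deformation class of $\cM_{q_i}$. Moreover, $\psi_i$ is anti-invariant, since its numerator and denominator have the same parity. Hence $dq_i=\psi_i$, up to a nonzero factor independent of $i$.

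Suppose now that a component $W_0$ of $W\cap\cF_c$ is open in a coset. It has codimension $2$ in $P$, so its conormal spaces are all equal to one plane in $H^0(\Sigma,\Omega^1_\Sigma)^-$. At a point $D\in W_0$, numbered so that $q_n=O$, this plane contains $\psi_n$ and $\sum_i\psi_i$. A polynomial of degree less than $n$ in $\kappa$ is determined by its restriction to $\Sigma$. Consequently, the polynomials $R_{D\setminus\{O\}}$, for $D\in W_0$, lie in a vector space of dimension at most $2$ which also contains
$$\partial_\kappa R=\sum_iR_{D\setminus\{q_i\}}=\sum_{0\le2j<n}(n-2j)H_j(D)\,T_{n-1-2j}.$$
Here the last equality holds because $j$ disjoint pairs miss $n-2j$ indices. The polynomials
$$nR_{D\setminus\{O\}}-\partial_\kappa R=\gamma_1(D)\,T_{n-3}+\gamma_2(D)\,T_{n-5}+\cdots$$
lie in the same space and have smaller degree than $\partial_\kappa R$. So they span at most a line, and $\gamma_1$ and $\gamma_2$ are linearly dependent on $W_0$.

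On the other hand, by Lemma \ref{lem:indep}, the map $(h,\gamma_2/\gamma_1)$ is defined and smooth on a dense open subset of $W$. For general $c$, this subset meets every component of $W\cap\cF_c$. Thus $\gamma_2/\gamma_1$ is nonconstant on $W_0$, a contradiction.
\end{proof}

We now return to the ground field $K$.

\begin{prop}\label{prop:fibration}
Let $n\ge5$. There exist a smooth integral $K$-variety $B$, a torsor $\cT\to B$ under an abelian scheme, and a dense open subset $U^\circ\subset U_n$ with an open immersion $U^\circ\subset\cT$ over $K$, such that:
\begin{itemize}
\item[a)] if two points of $U^\circ(K)$ have the same image in $B$ and one of them is even, then so is the other;
\item[b)] $W\cap U^\circ$ dominates $B$ and satisfies condition i) of Proposition \ref{prop:spread}.
\end{itemize}
\end{prop}

\begin{proof}
Let $k$ be the algebraic closure of $K(H_1,\dots,H_m)$ in $K(U_n)$. The generic fiber $U_k$ of $h|_{U_n}$ is a smooth geometrically integral $k$-variety. Choose a general $c\in\cc^m$ whose coordinates are algebraically independent over $K$, and extend $H_j\mapsto c_j$ to an embedding $k\subset\cc$. Then $U_k\otimes_k\cc$ is a component of $U_n\cap\cF_c$. By Lemma \ref{lem:abelian}, it is open in an abelian variety.

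Let $\cT_k$ be the Albanese torsor of a smooth compactification of $U_k$. Its formation commutes with extension of the base field, so $U_k\to\cT_k$ is an open immersion. By Lemma \ref{lem:disc}, the restriction of $U_n'$ to $U_k$ is geometrically split. It is therefore pulled back from a quadratic \'etale $k$-algebra.

Spread out these data over a sufficiently small model $B$ of $k$. The restriction of $U_n'$ to $U^\circ$ is then the pullback of an \'etale double cover of $B$, which gives a). Lemmas \ref{lem:indep} and \ref{lem:notcoset} give b).
\end{proof}

\subsection{Quartic extensions: The start of the induction}

\begin{prop}\label{prop:four}
There is a locally dense set $\cZ_4\subset U_4(K)$ consisting of even sets. It can be chosen so that, for every finite extension $M/K$, it contains a set $D$ with $G_D=A_4$ and $K_D$ linearly disjoint from $M$.
\end{prop}

\begin{proof}
\emph{Step 1: three values of $f$ with square product.} Following \cite{SvdW}, put
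$$u=-x_1-x_2,\qquad p=x_1^2+x_1x_2+x_2^2+a_4,$$
and consider the surface $pv^2=-f(u)$ in the variables $x_1,x_2,v$. With $v'=v(x_1-x_2)/2$, its equation becomes
$$v'^2+(\tfrac34u^2+a_4)v^2+f(u)=0.$$
This is a conic bundle over the $u$-line. It has a smooth projective model whose singular fibers lie over $\infty$ and the roots of $(3u^2+4a_4)f(u)$, so there are at most six of them. In the coordinates $s=1/u$, $v_1=sv$, $v_1'=s^2v'$, the equation reads
$$v_1'^2+(\tfrac34+a_4s^2)v_1^2+s+a_4s^3+a_6s^4=0,$$
and the origin is a smooth $K$-point. By the Lang--Nishimura lemma and Theorem \ref{thm:km}, the surface is unirational over $K$.

There are thus $x_1,x_2,v$ in $k=K(\af^2)$ satisfying $pv^2=-f(u)$, with $x_1,x_2$ algebraically independent over $K$. Put $x_3=u+v^2$. Comparing the coefficients of $X^2$ and $X$, and the values at $u$, gives
\begin{equation}\label{eq:svdw}
f(X)=(X-x_1)(X-x_2)(X-u)+p(X-x_3).
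\end{equation}
It follows that the $x_i$ are distinct, and that
$$f(x_1)f(x_2)f(x_3)=w^2,\qquad w=pv(x_1-x_3)(x_2-x_3)\ne0.$$

\emph{Step 2: a generic M\"obius transformation of order $3$.} Let $\tau\in\mathrm{PGL}_2(k)$ be given by $x_1\mapsto x_2\mapsto x_3\mapsto x_1$. We claim that $\tau$ is a generic point, over $K$, of the surface of elements of order $3$. The variety of triples of distinct points of $\pp^1$ maps onto this surface. Its fibers $\{(\xi,\tau\xi,\tau^2\xi)\}$ are irreducible curves stable under cyclic permutation. If the claim were false, the locus of $(x_1,x_2,x_3)$ would be the closure of a union of fibers, and hence would be stable under cyclic permutation. But by \eqref{eq:svdw} at $X=0$, this locus has the equation
$$(x_1^2+x_1x_2+x_2^2+a_4)\,x_3=x_1x_2(x_1+x_2)-a_6.$$
The equation is irreducible, of degree $1$ in $x_3$ and degree $2$ in $x_1$. This proves the claim. In particular, if $e_1,e_2,e_3$ are the roots of $f$, then the $\tau$-orbits of $e_1,e_2,e_3,\infty$ are disjoint and have three elements each.

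\emph{Step 3: an elliptic curve of positive rank.} The fixed field of $\tau$ in $k(x)$ is $k(t)$, where
$$t=z+\frac1{1-z}+\frac{z-1}z,\qquad z=\frac{(x-x_1)(x_2-x_3)}{(x-x_3)(x_2-x_1)}.$$
The poles of $t$ are $x_1,x_2,x_3$. Put $Q(t)=(t-t(\infty))\prod_i(t-t(e_i))$, which is separable by Step 2. Comparing divisors and values at $t=\infty$, we get
\begin{equation}\label{eq:norm}
f(x)f(\tau x)f(\tau^2x)=w^2\,Q(t)/(t-t(\infty))^4.
\end{equation}

Extend to $\overline k$ the valuation of $\overline K(x_1,x_2)$ along a component of the conic $p=0$. On this component, $x_1$, $x_2$, $x_1-x_2$ and $u$ are nonconstant. So $x_3=u-f(u)/p$ has a pole along it. Hence $z(e_i)$ has the same reduction as $(e_i-x_1)/(x_2-x_1)$, which is not $0$, $1$ or $\infty$, whereas $z(\infty)$ is not integral. Thus the $t(e_i)$ are integral and $t(\infty)$ is not.

By Lemma \ref{lem:quartic}, the curve $\Gamma\colon s^2=Q(t)$, with origin $\infty_-$, extends to an elliptic scheme over a dense open $B\subset\af^2$ such that $\infty_+$ has infinite order on $\Gamma_b$ for all $b\in B(K)$.

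\emph{Step 4: an $A_4$-cover of $\Gamma$.} Let $Y$ be the curve with function field $k(x,y_0,y_1,y_2)$, where $y_i^2=f(\tau^ix)$. The three double covers have disjoint branch loci by Step 2, so $Y$ is geometrically integral. It is Galois over the $t$-line with group $\{\pm1\}^3\rtimes\langle\tau\rangle$, where $\tau$ permutes the $y_i$ cyclically. By \eqref{eq:norm}, $k(\Gamma)=k(t,y_0y_1y_2)$. So $Y\to\Gamma$ has group $A_4$, generated by $\tau$ and the even sign changes. The cyclic cubic extension $k(x)/k(t)$ is ramified, so some inertia group of $Y\to\Gamma$ has order $3$. Hence the inertia groups generate $A_4$.

Put $P_i=(\tau^ix,y_i)\in E(k(Y))$. The four distinct points
$$P_0+P_1+P_2,\qquad P_0-P_1-P_2,\qquad -P_0+P_1-P_2,\qquad -P_0-P_1+P_2$$
have sum $O$, and $A_4$ permutes them in its natural action. They define a rational map from the total space of $\Gamma\to B$ to $U_4$. We restrict it to a dense open subset over which $Y$ is \'etale and the four points are distinct. There, it takes $K$-points to even sets.

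This map is dominant. Indeed, $x,\tau x,\tau^2x$ determine $\tau$, so they are algebraically independent over $K$ by Step 2. Furthermore, the four displayed points define an isogeny from $E^3$ onto $\{\sum q_i=O\}\subset E^4$.

Shrink $B$ so that the stated properties of $Y\to\Gamma$ hold in every fiber, and so that every fiber meets the domain of our map. By Proposition \ref{prop:spread}, case ii), the positive multiples of the points $\infty_+\in\Gamma_b(K)$, for $b\in B(K)$, form a locally dense set. Let $\cZ_4$ be its image in $U_4(K)$. For the last assertion, fix any $b\in B(K)$. The proof of Lemma \ref{lem:spec} shows that all but finitely many multiples of $\infty_+$ on $\Gamma_b$ give a set $D$ as required.
\end{proof}

\subsection{Density: Proof of Theorem \ref{thm:dense}}\label{sec:dense}

\begin{proof}
We construct locally dense sets $\cZ_n\subset U_n(K)$ consisting of even sets, beginning with the set $\cZ_4$ of Proposition \ref{prop:four}. Let $n\ge5$. Take $U^\circ\subset\cT\to B$ from Proposition \ref{prop:fibration}, with $B$ small enough for Proposition \ref{prop:spread}. The set
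$$\cZ_n^0=\{D\cup\{O\}\mid D\in\cZ_{n-1},\ O\notin D\}\cap U^\circ(K)$$
is locally dense in $W\cap U^\circ$, and its members are even. By Proposition \ref{prop:spread}, it is contained in a locally dense $\cZ'\subset\cT(K)$ with the same image in $B(K)$.

Put $\cZ_n=\cZ'\cap U^\circ(K)$. This set is locally dense in $U_n$ and contains $\cZ_n^0$. Its members are even by Proposition \ref{prop:fibration}a), so they lift to $X_n(K)$. Since $X_n$ is irreducible and finite over $|nO|$, the lifts are Zariski dense.
\end{proof}

\subsection{Alternating groups: Proof of Theorem \ref{thm:main}}

We may enlarge $M$ so that it contains $M_0$ and is Galois over $K$. By Lemma \ref{lem:gain}, it is then enough to prove the following.
\begin{itemize}
\item[$(*)$] For every finite Galois extension $M/K$, there is $D\in C_n(K)$ with $G_D=A_n$ and $K_D$ linearly disjoint from $M$.
\end{itemize}
The last sentence of the theorem follows by repeatedly taking for $M$ the compositum of the fields already found. Proposition \ref{prop:four} gives $(*)$ for $n=4$, so let $n\ge5$.

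\begin{proof}[Proof of $(*)$ when $E(K)$ is finite]
We show by induction that $D$ can be found in the set $\cZ_n$ of Section \ref{sec:dense}. Choose $D_0\in\cZ_{n-1}$ with $G_{D_0}=A_{n-1}$ and $K_{D_0}$ linearly disjoint from $M$. Let $l$ be the odd number among $n-1$ and $n-2$. By Chebotarev's theorem, there are distinct finite places $v_1,v_2$ of $K$, completely split in $M$ and unramified in $K_{D_0}$, whose Frobenius elements act on $D_0$ as a $3$-cycle and an $l$-cycle, respectively.

By Krasner's lemma, the isomorphism class of $D\in C_r(K_v)$ as a $\Gal(\overline{K_v}/K_v)$-set is locally constant. Since $\cZ_{n-1}$ is locally dense, it contains a set $D_1$ with the same local actions as $D_0$ at $v_1$ and $v_2$, and with $D_1\cup\{O\}\in\cZ_n^0\subset\cZ_n$. Since $\cZ_n$ is locally dense, those $D\in\cZ_n$ with the same local actions at $v_1$ and $v_2$ as $D_1\cup\{O\}$ are Zariski dense in $U_n$.

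The sets which have a nonempty proper subset with sum in $E(K)$ form a proper closed subset of $U_n$, because $E(K)$ is finite. Choose $D$ as above outside this closed subset. The sum of a Galois orbit lies in $E(K)$, so $G_D$ is transitive. Moreover, $G_D\le A_n$ contains a $3$-cycle and an $l$-cycle.

Next, $G_D$ is primitive. A block which contains a fixed point of the $l$-cycle is stable under that cycle. If the block meets the support of the cycle, it has more than $n/2$ elements, and so is all of $D$. Otherwise it has at most $n-l$ elements. It is then a single point, since $n-l=1$ for even $n$ and $n-l=2$ for odd $n$. By Jordan's theorem, a primitive group containing a $3$-cycle contains $A_n$. So $G_D=A_n$.

Finally, $K_D\not\subset M$, because $v_1$ splits completely in $M$ but not in $K_D$. As $A_n$ is simple, it follows that $K_D\cap M=K$.
\end{proof}

\begin{proof}[Proof of $(*)$ when $E(K)$ is infinite]
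Put $m=\lfloor n/2\rfloor$, $\beta=(-1)^n$ and $\alpha=2m-\beta$. Thus $\alpha$ is the odd number among $n$ and $n-1$. Choose $P_1\in E(K)$ of infinite order, and put $P_2=-\alpha\beta P_1$. There is $g\in K(E)$ with divisor $\alpha(P_1)+\beta(P_2)-2m(O)$, which we normalize so that $g/x^m$ takes the value $1$ at $O$. For an indeterminate $c$, let $\pm P$ be the points with $x$-coordinate $c$, and put
$$\phi=\frac{g}{(x-c)^m},\qquad\operatorname{div}\phi=\alpha(P_1)+\beta(P_2)-m(P)-m(-P).$$
The cover $t=\phi$ has degree $n$. Its inertia generators over $0$ and $\infty$ have cycle types
$$(n-1,1)\ \text{ and }\ (m,m)\quad\text{for even }n,\qquad\quad (n)\ \text{ and }\ (m,m,1)\quad\text{for odd }n.$$
All of these are even permutations. The differential $d\phi/\phi$ has four simple poles. It therefore has four zeros $z_1,\dots,z_4$, counted with multiplicity, and these account for the remaining ramification. Modulo squares, the discriminant of the cover is thus $\delta\,Q(t)$, where $Q(t)=\prod_i(t-\phi(z_i))$ and $\delta\in K(c)^\times$.

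To find $\delta$, we complete at $t=\infty$. Let $k'=K(c,\sqrt{f(c)})$. Apart from a factor of degree one when $n$ is odd, the completed algebra is $k'((1/t))[\xi]/(\xi^m-g(P)/t)$. By the formula for discriminants in a tower,
$$\delta\equiv f(c)^m\bigl(g(P)g(-P)\bigr)^{m-1}\pmod{\text{squares}},$$
and $g(P)g(-P)=(c-x(P_1))^\alpha(c-x(P_2))^\beta$. So we may take
$$\delta=f(c)\quad\text{for odd }m,\qquad\quad\delta=(c-x(P_1))(c-x(P_2))\quad\text{for even }m.$$
In both cases the curve $B\colon w^2=\delta(c)$ has infinitely many $K$-points.

We check the hypothesis of Lemma \ref{lem:quartic}, using a valuation over $\epsilon=c-x(P_2)=0$. For $\epsilon=0$, the function $\phi$ has divisor $\alpha(P_1)+(\beta-m)(P_2)-m(-P_2)$, with exactly three points in its support. Its logarithmic differential has three zeros, all outside this support. As $\epsilon\to0$, three of the $z_i$ tend to these zeros, and the corresponding values $\phi(z_i)$ stay bounded. Near $P_2$, in the coordinate $\xi=x-x(P_2)$, the function $\phi$ is $\xi^\beta(\xi-\epsilon)^{-m}$ times a unit independent of $\epsilon$. The fourth zero is therefore at
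$$\xi=\frac{\beta\epsilon}{\beta-m}+O(\epsilon^2),$$
where the value of $\phi$ has order $\beta-m<0$ in $\epsilon$. So exactly three roots of $Q$ are integral.

By Lemma \ref{lem:quartic}, we can specialize at a point of $B(K)$ so that $P_1,P_2,P,-P$ remain distinct, $Q$ has a simple root, and the curve $\Gamma\colon s^2=Q(t)$ has infinitely many $K$-points. The simple root gives a transposition in the geometric monodromy group of $\phi$.

This group is also primitive. For even $n$, it contains an $(n-1)$-cycle and so is doubly transitive. For odd $n=2m+1$, a block containing the fixed point of the element of type $(m,m,1)$ has size $1$, $m+1$ or $n$, and $m+1$ does not divide $n$. Hence the group is $S_n$.

The Galois closure $Y$ of $\phi$ is therefore geometrically integral, and $Y/A_n=\Gamma$ because $\delta$ has become a square. Apply Lemma \ref{lem:spec} to $Y\to\Gamma$, and take for $D$ the fiber of $\phi$ over the image of one of the resulting points. This completes the proof of Theorem \ref{thm:main}.
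\end{proof}

\subsection{About the limits of the method}

We do not settle Question \ref{ques} for the cyclic group $A_3$, which is also outside the range of \cite[Theorem 2.3]{IK}. In that case the induction would have to start from $X_2\cong E$, which provides nothing when $E(K)$ is trivial, and we know no substitute for Proposition \ref{prop:four}. Nor does our argument remove the parity conjecture from the results of \cite{IK} on other groups, such as $PSL_2(p)$, or on Jacobians of curves of higher genus.

\end{document}
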